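\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\title[Hyperelliptic curves on $(1,d)$ abelian surfaces]{An elementary count of hyperelliptic curves\\ on $(1,d)$ abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bor\'owka, Grossi and Shatsila counted the hyperelliptic curves of geometric genus $d$, and those of geometric genus $\lfloor d/2\rfloor+3$, in the linear system of a very general $(1,d)$ polarised abelian surface. We obtain all their numbers from one formula, valid on a dense Zariski open set of surfaces, and give it a short direct proof. The key point is that certain singularities are nodes. We deduce this by counting the zeros of a theta function on an elliptic curve. The proof uses neither Severi varieties nor monodromy.
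\end{abstract}

\maketitle

\section{Introduction}

Let $(A,L)$ be a complex $(1,d)$ polarised abelian surface. By a \emph{hyperelliptic curve of genus $g$} on $A$ we mean a reduced irreducible curve whose normalisation is hyperelliptic of genus $g\geq2$. The linear system $|L|$ contains finitely many such curves, and one would like to know how many.

Rose \cite{Rose} approached this question through Gromov--Witten theory. Bryan, Oberdieck, Pandharipande and Yin \cite{BOPY} answered it under a transversality hypothesis, and unconditionally for $g\leq3$. Knutsen, Lelli-Chiesa and Mongardi \cite[Thm 1.6]{KLM} determined the pairs $(d,g)$ for which a general surface carries a nodal hyperelliptic curve. The smooth curves were counted in \cite{BS,BO}, and the case $d=g=6$ was settled in \cite{GM}. Recently Bor\'owka, Grossi and Shatsila \cite{BGS} established three series of the predicted numbers.

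The curves in \cite{BGS} are cut out by even or odd theta functions which vanish at prescribed $2$-torsion points. Such functions exist by linear algebra. The difficulty is to show that the resulting singularities are nodes, since a tacnode would lower the genus. In \cite{BGS} one nodal curve is taken from \cite[Thm 1.6]{KLM}, whose proof uses Severi varieties on a degenerate surface and admissible covers. The other curves are then reached by an orbit computation in the symplectic group when $g=d$, by the irreducibility of a covering of the moduli space when $d$ is odd, and by an isogeny construction when $d=8$. We replace all these steps, including the appeal to \cite{KLM}, by one computation, and prove the following.

\begin{thm}[Thm \ref{thm:count}]\label{thm:main}
Let $d=r+2\delta\geq1$ and $g=d+1-\delta$, where $r,\delta\geq0$ are integers such that $\delta\leq1$ or $r\geq3$. Let $(A,L)$ be a $(1,d)$ polarised abelian surface. If $r>4$, then $|L|$ contains no hyperelliptic curve of genus $g$. If $r\leq4$, then it contains at most
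\[
\frac{d^2}{4}\binom{4}{r}\binom{12-2r}{\delta}
\]
such curves, and exactly this many when $(A,L)$ is general.
\end{thm}

Here \emph{general} refers to a dense Zariski open subset of the moduli space. Taking $(r,\delta)$ to be $(d-2,1)$, $(3,k-1)$ and $(4,k-2)$, we recover Theorems 1.1, 1.2 and 1.3 of \cite{BGS}.

\begin{cor}\label{cor:main}
Let $(A,L)$ be a general $(1,d)$ polarised abelian surface.
\begin{enumerate}
\item The number of hyperelliptic curves of genus $d$ in $|L|$ is $12$, $90$, $192$, $150$, $36$ for $d=2,3,4,5,6$ respectively, and $0$ for $d\geq7$.
\item If $d=2k+1\geq3$, the number of hyperelliptic curves of genus $k+3$ in $|L|$ is $d^2\binom{6}{k-1}$.
\item If $d=2k\geq4$, the number of hyperelliptic curves of genus $k+3$ in $|L|$ is $\frac{d^2}4\binom{4}{k-2}$.
\end{enumerate}
\end{cor}

The other two theorems of \cite{BGS}, which describe the curves for $d=8$ and $d=12$ as \'etale coverings, follow in a few lines (Corollary \ref{cor:covers}).

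The idea is as follows. A theta function on $A$ is determined by one of its Fourier coefficients $f$, which is a theta function of degree $d$ on an elliptic curve. Symmetry forces $r$ zeros of $f$. When one period of $A$ tends to infinity, each of the $\delta$ prescribed singular points forces two more zeros on the limit of $f$. Since $r+2\delta=d$, there is no room for any further vanishing, and so the singular points are nodes. A single surface serves for all choices of the singular points, which is why no monodromy argument is needed.

Several ingredients come from earlier work. The facts in Section \ref{sec:prel} are classical, compare \cite[Ch.~4]{BL} and \cite{Bauer}. Our limit is the semi-abelian degeneration of \cite{HKW}, which also underlies \cite{KLM}, although we need only the leading terms of a Fourier series. Grossi and Moretti \cite[\S3]{GM} likewise detect their node on a special surface, a quotient of a product of elliptic curves. Lemmas \ref{lem:upper} and \ref{lem:lower} follow the arguments of \cite{BGS}, and Lemma \ref{lem:translates} is a variant of a count in \cite[\S5]{BOPY}. We prove these lemmas in full. The new step is Proposition \ref{prop:nodes}.

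Section \ref{sec:prel} describes symmetric divisors on $A$ in terms of an elliptic curve. Section \ref{sec:nodes} shows that the prescribed singularities are nodes, and Section \ref{sec:count} counts the curves.

\section{Preliminaries}\label{sec:prel}

All divisors and curves on $A$ are understood to be effective and algebraically equivalent to $L$. Thus they have self-intersection $2d$ and arithmetic genus $d+1$. A divisor $D$ is \emph{symmetric} if $(-1)^*D=D$. A point $x\in A[2]$ is \emph{even} or \emph{odd} for $D$ according to the parity of $\mult_xD$. We write $\e(z)=\exp(2\pi iz)$.

\subsection{Symmetric divisors and theta functions}
We use the classical description of $(A,L)$, see \cite[Ch.~3, 4 and 8]{BL}. There is a matrix $\left(\begin{smallmatrix}\rho&b\\ b&\sigma\end{smallmatrix}\right)$ with positive definite imaginary part such that $A$ is the quotient of $\bC^2$ by the lattice with basis
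\[
\lambda_1=(1,0),\qquad\lambda_2=(\rho,b),\qquad\lambda_3=(0,d),\qquad\lambda_4=(b,\sigma),
\]
and every such matrix occurs. The sixteen symmetric line bundles algebraically equivalent to $L$ correspond to the choices of signs in
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta(w+1,z)&=\pm\theta(w,z),&\qquad \theta(w+\rho,z+b)&=\pm\e(-\tfrac\rho2-w)\,\theta(w,z),\\
\theta(w,z+d)&=\pm\theta(w,z),& \theta(w+b,z+\sigma)&=\pm\e(-\tfrac\sigma2-z)\,\theta(w,z).
\end{aligned}
\end{equation}
The sections of each bundle are the entire solutions $\theta$, and they form a space of dimension $d$. The divisor of $\theta$ is symmetric if and only if $\theta$ is even or odd.

We call a symmetric divisor \emph{standard} if both signs in the first row of \eqref{eq:theta} are $+$. Replacing $\theta$ by $\theta(w+\frac12,z)$ changes only the second sign of that row. Replacing it by $\e(\frac w2)\theta(w+\frac\rho2,z+\frac b2)$ changes only the first. Hence, for any symmetric divisor $D$,
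\begin{equation}\label{eq:four}
\text{$D+x$ is standard for exactly four points $x\in A[2]$,}
\end{equation}
one in each coset of $\langle\frac12\lambda_1,\frac12\lambda_2\rangle$.

With both signs $+$, the first row of \eqref{eq:theta} says that $\theta$ has a Fourier expansion of the form
\[
\theta_f(w,z)=\sum_{n\in\ZZ}q^{n^2}\e(nw)f(z+nb),\qquad q=\e(\tfrac\rho2).
\]
The second row then becomes
\begin{equation}\label{eq:f}
f(z+d)=\pm f(z),\qquad f(z+\sigma)=\pm\e(-\tfrac\sigma2-z)f(z).
\end{equation}
These equations define the four symmetric line bundles of degree $d$ on the elliptic curve $E=\bC/(d\ZZ+\sigma\ZZ)$. For each choice of signs, $\theta_f\mapsto f$ is an injective linear map between spaces of dimension $d$, so it is bijective. Moreover, $\theta_f$ is even or odd exactly when $f$ is. Therefore standard divisors on $A$ correspond bijectively to symmetric effective divisors of degree $d$ on $E$.

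Let $p\colon E\to E/\langle-1\rangle=\bP^1$ be the quotient map. A symmetric effective divisor on $E$ can be written uniquely as $R+p^*\Delta$, where $R$ is a subset of $E[2]$ and $\Delta$ is effective. We call $R$ the \emph{type} of the corresponding standard divisor. The possible types are the subsets with $\#R\leq d$ and $\#R\equiv d\pmod 2$. The functions $f$ of type $R$, together with $0$, form a vector space $V_R$, and
\begin{equation}\label{eq:dim}
\dim V_R=\deg\Delta+1=\tfrac12(d-\#R)+1.
\end{equation}

\subsection{Local equations at $2$-torsion points}
We represent the points of $E[2]$ and of $A[2]$ by
\[
c=\tfrac12(\alpha d+\beta\sigma),\qquad x(c,u,v)=\tfrac12(u\lambda_1+v\lambda_2+\alpha\lambda_3+\beta\lambda_4),\qquad \alpha,\beta,u,v\in\{0,1\}.
\]
For $0\neq f\in V_R$ put $f_c(z)=\e(\frac{\beta z}2)f(z+c)$. By \eqref{eq:f} we have $f(z+c)=\pm\e(-\beta z)f(z-c)$. As $f$ is even or odd, it follows that $f_c$ is even or odd. Its order at $0$ is the order of $f$ at $c$, so $f_c$ is odd if and only if $c\in R$.

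Let $x=x(c,u,v)$. Substitution gives $\theta_f\bigl((w,z)+x\bigr)=\e(-\frac{vw}2-\frac{\beta z}2-\frac{\beta vb}4)\,S_x(w,z)$, where
\begin{equation}\label{eq:local}
S_x(w,z)=\sum_{n\in\ZZ}(-1)^{un}q^{n^2+vn}\,\e\bigl((n+\tfrac v2)w\bigr)\,f_c\bigl(z+(n+\tfrac v2)b\bigr).
\end{equation}
Thus $S_x$ is a local equation at $x$ for the divisor of $\theta_f$.

\begin{lem}\label{lem:parity}
The set of even points of a standard divisor of type $R$ is
\[
P_R=\{x(c,1,1):c\in R\}\cup\{x(c,0,0),\,x(c,1,0),\,x(c,0,1):c\notin R\}.
\]
In particular, there are $12-2\#R$ even points and $4+2\#R$ odd points.
\end{lem}

\begin{proof}
Replacing $n$ by $-n-v$ in \eqref{eq:local} shows that $S_x$ has the same parity as $f_c$ if $uv=0$, and the opposite parity if $uv=1$.
\end{proof}

\section{Nodes at $2$-torsion points}\label{sec:nodes}

In this section $d=r+2\delta$ with $0\leq r\leq4$ and $\delta\geq0$. Consider the following conditions on $(A,L)$.
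\begin{enumerate}
\item[(I)] Every divisor algebraically equivalent to $L$ is reduced and irreducible.
\item[(N)] If a symmetric divisor with exactly $2r+4$ odd points contains a set $Z$ of $\delta$ even points, then it has an ordinary node at each point of $Z$.
\end{enumerate}
We first exhibit one surface satisfying (N). It need not satisfy (I).

\begin{prop}\label{prop:nodes}
Condition \textup{(N)} holds for $\sigma=i$, $b=\frac15$ and $\rho=it$, with $t$ real and sufficiently large.
\end{prop}

\begin{proof}
By \eqref{eq:four} and Lemma \ref{lem:parity} it suffices to consider standard divisors whose type $R$ has $r$ elements. Note that $E$ and $V_R$ do not depend on $t$, and that $q=\exp(-\pi t)$ tends to $0$.

Suppose that (N) fails along a sequence $t\to\infty$. For each such $t$ there are $R$, a set $Z\subset P_R$ of $\delta$ points and $0\neq f\in V_R$ such that $\theta_f$ vanishes on $Z$ and, for some $x\in Z$, the Hessian of $S_x$ at $0$ is degenerate. We scale each $f$ to have norm $1$ and pass to a subsequence. We may then assume that $R$ and the labels $(c,u,v)$ of the points of $Z$ are constant, and that $f$ converges to some $0\neq F\in V_R$. We will get a contradiction by showing that, for large $t$, the Hessian is non-degenerate for every $x\in Z$.

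\emph{Step 1: Leading terms.} Let $x=x(c,u,v)\in P_R$. By Lemma \ref{lem:parity}, $f_c(-z)=(-1)^{uv}f_c(z)$. Hence \eqref{eq:local} reads
\begin{align}
S_x&=\e(\tfrac w2)f_c(\tfrac b2+z)+\e(-\tfrac w2)f_c(\tfrac b2-z)+O(q^2)&&\text{if }v=1,\label{eq:v1}\\
S_x&=f_c(z)+(-1)^uq\bigl(\e(w)f_c(b+z)+\e(-w)f_c(b-z)\bigr)+O(q^4)&&\text{if }v=0.\label{eq:v0}
\end{align}
The error terms are uniform for $|w|,|z|\leq1$, because $f$ has norm $1$, $f_c$ has period $2d$ and $b$ is real. By Cauchy's estimates, the same bounds hold for their derivatives at $0$.

\emph{Step 2: The zeros of $F$.} The function $F$ vanishes at the $r$ points of $R$. The equations $S_x(0)=0$ for $x\in Z$ give the following further zeros, for each $c\in E[2]$.
\begin{enumerate}
\item[(a)] If $Z$ contains the unique point of $P_R$ of the form $x(c,u,1)$, then $F_c(\frac b2)=0$ by \eqref{eq:v1}. So $F$ vanishes at $c\pm\frac b2$.
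\item[(b)] If $Z$ contains exactly one of $x(c,0,0)$ and $x(c,1,0)$, then $F_c(0)=0$ by \eqref{eq:v0}. Here $c\notin R$ and $F_c$ is even, so $F$ vanishes twice at $c$.
\item[(c)] If $Z$ contains both, then $F$ again vanishes twice at $c$. Subtracting the two equations gives $f_c(b)=O(q^3)$, so $F$ also vanishes at $c\pm b$.
\end{enumerate}
Since $2b<\frac d2$, the twenty points $c$, $c\pm\frac b2$, $c\pm b$ are distinct on $E$. We have found two zeros for each point of $Z$, hence $r+2\delta=d$ zeros in total. But $F$ has exactly $d$ zeros on $E$. So \emph{the listed multiplicities are exact, and $F$ has no other zeros.}

\emph{Step 3: The Hessians.} Let $x\in Z$ and $S=S_x$, and let $h$ be the value of $S_{ww}S_{zz}-S_{wz}^2$ at $0$. If $v=1$, then \eqref{eq:v1} and (a) give
\[
h\longrightarrow4\pi^2F_c'(\tfrac b2)^2\neq0.
\]
If $v=0$, then \eqref{eq:v0} gives
\[
h=-8\pi^2(-1)^uq\,f_c(b)\bigl(f_c''(0)+O(q)\bigr)+16\pi^2q^2f_c'(b)^2+O(q^4).
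\]
In case (b) we get $h/q\to\pm8\pi^2F_c(b)F_c''(0)\neq0$. In case (c), where $f_c(b)=O(q^3)$, we get $h/q^2\to16\pi^2F_c'(b)^2\neq0$. Thus $h\neq0$ for large $t$ in all cases.
\end{proof}

\begin{cor}\label{cor:general}
A general $(1,d)$ polarised abelian surface satisfies \textup{(I)} and \textup{(N)}.
\end{cor}

\begin{proof}
Condition (I) holds when $\NS(A)=\ZZ[L]$, as is the case for a very general surface. Condition (N) holds for the surfaces of Proposition \ref{prop:nodes}. The moduli space is irreducible, so it remains to see that both conditions are Zariski open.

After adding a level structure, we may work on a finite cover of the moduli space which carries a universal surface, together with its $2$-torsion sections and its sixteen symmetric line bundles. The linear systems of these bundles form projective bundles over the base. So do their even and odd parts, and on each part the set of odd points is constant. In these projective bundles, the divisors which are reducible or non-reduced form a closed subset. So do the divisors which contain a given set $Z$ of even points and have a degenerate Hessian at one of them. By properness, these finitely many closed subsets have closed images in the moduli space.
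\end{proof}

\section{Hyperelliptic curves on $(1,d)$ polarised surfaces}\label{sec:count}

In this section $d=r+2\delta\geq1$ with $r,\delta\geq0$, and $g=d+1-\delta$. Thus $g\geq2$ and
\[
2g+2=(2r+4)+2\delta.
\]
Let $D$ be a hyperelliptic curve on $A$, with normalisation $\nu\colon C\to D$ and hyperelliptic involution $\iota$. We call $D$ \emph{centred} if $\nu\circ\iota=-\nu$. A centred curve is symmetric, and its Weierstrass points lie over $A[2]$. Let $\mathcal H$ be the set of hyperelliptic curves of genus $g$ which are centred and standard.

\begin{lem}\label{lem:translates}
The number of hyperelliptic curves of genus $g$ in $|L|$ is $\frac{d^2}4\#\mathcal H$.
\end{lem}

\begin{proof}
We count the pairs $(D,x)\in|L|\times A$ with $D+x\in\mathcal H$ in two ways. Let $D\in|L|$ be hyperelliptic of genus $g$. The map $\nu+\nu\circ\iota\colon C\to A$ factors through $\bP^1$, so it is a constant $a$. The translate $D+x$ is centred if and only if $2x=-a$. The solutions form a coset of $A[2]$, so $D$ occurs in four pairs by \eqref{eq:four}. On the other hand, each element of $\mathcal H$ arises from $d^2$ pairs, because the polarising isogeny $A\to\Pic^0(A)$ has degree $d^2$.
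\end{proof}

The next lemma gives the upper bound, on every surface.

\begin{lem}\label{lem:upper}
Assume that $\delta\leq1$ or $r\geq3$. Let $D\in\mathcal H$ have type $R$, and put $Z=D\cap P_R$. Then $\#R=r$ and $\#Z=\delta$, and $D$ is determined by $(R,Z)$.
\end{lem}

\begin{proof}
For $x\in A[2]$ put $m_x=\mult_xD$. At most $m_x$ Weierstrass points lie over $x$. A point of multiplicity $m$ lowers the genus by at least $\binom m2$, so $\sum m_x(m_x-1)\leq2\delta$. Every integer $m\geq0$ satisfies $m\leq(m\bmod2)+m(m-1)$, with equality only for $m\leq2$. Using Lemma \ref{lem:parity}, we get
\begin{equation}\label{eq:chain}
2r+4+2\delta=2g+2\leq\sum m_x\leq2\#R+4+\sum m_x(m_x-1)\leq2\#R+4+2\delta.
\end{equation}
Hence $\#R\geq r$.

We claim that $\#R\leq r+1$. This is clear if $r\geq3$. If $\delta\leq1$, then all $m_x\leq2$, so the odd points are smooth points of $D$ and their preimages are fixed by $\iota$. Thus $2\#R+4\leq2g+2\leq2r+6$, as claimed. Since $\#R\equiv d\equiv r\pmod2$, we conclude that $\#R=r$.

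Now equality holds throughout \eqref{eq:chain}. So all $m_x\leq2$, and $m_x=2$ for exactly $\delta$ points, which means that $\#Z=\delta$. Finally, two distinct irreducible curves $D,D'$ with these same multiplicities on $A[2]$ would satisfy
\begin{equation}\label{eq:unique}
2d=D\cdot D'\geq\sum m_x^2=2r+4+4\delta=2d+4,
\end{equation}
which is absurd.
\end{proof}

Conversely, on a general surface every pair $(R,Z)$ occurs.

\begin{lem}\label{lem:lower}
Assume that $r\leq4$ and that $(A,L)$ satisfies \textup{(I)} and \textup{(N)}. Let $R\subset E[2]$ and $Z\subset P_R$ have $r$ and $\delta$ elements respectively. Then there is a curve $D\in\mathcal H$ of type $R$ with $D\cap P_R=Z$.
\end{lem}

\begin{proof}
By \eqref{eq:dim} we have $\dim V_R=\delta+1$, so $\theta_f$ vanishes on $Z$ for some $0\neq f\in V_R$. Its divisor $D$ is reduced and irreducible by (I), and has nodes at $Z$ by (N). Hence the normalisation $C$ has genus at most $g$, with equality only if $D$ is smooth outside $Z$.

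The map $-1$ lifts to a non-trivial involution $\iota$ of $C$, whose fixed points are the invariant branches of $D$ at points of $A[2]$. Both branches at a point of $Z$ are invariant, since $-1$ preserves their distinct tangent lines. At an odd point some branch is invariant, since the non-invariant branches come in pairs of equal multiplicity. So $\iota$ has at least $2\delta+2r+4=2g+2$ fixed points, and the Riemann--Hurwitz formula gives
\[
2g+2\leq2g(C)+2-4g(C/\iota).
\]
Therefore $g(C)=g$ and $C/\iota\simeq\bP^1$, so $D\in\mathcal H$. Every point of $D\cap P_R$ is singular on $D$, hence lies in $Z$.
\end{proof}

We can now complete the count.

\begin{thm}\label{thm:count}
Assume that $\delta\leq1$ or $r\geq3$. The number of hyperelliptic curves of genus $g$ in $|L|$ is $0$ if $r>4$. If $r\leq4$, it is at most $\frac{d^2}4\binom4r\binom{12-2r}\delta$, with equality for general $(A,L)$.
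\end{thm}

\begin{proof}
By Lemma \ref{lem:upper}, the set $\mathcal H$ injects into the set of pairs $(R,Z)$ with $R\subset E[2]$, $Z\subset P_R$, $\#R=r$ and $\#Z=\delta$. There are no such pairs if $r>4$. Otherwise there are $\binom4r\binom{12-2r}\delta$ of them, by Lemma \ref{lem:parity}. For a general surface the injection is a bijection, by Corollary \ref{cor:general} and Lemma \ref{lem:lower}. Lemma \ref{lem:translates} finishes the proof.
\end{proof}

\begin{rem}
Only Lemma \ref{lem:upper} uses the hypothesis that $\delta\leq1$ or $r\geq3$. Without it, the formula is still a lower bound on a general surface, but it need not be sharp. For $d=4$ and $g=3$ it gives $264$, whereas the true number is $456$ by \cite[Prop.~1]{BOPY}.
\end{rem}

\subsection{The cases $d=8$ and $d=12$}
Corollary \ref{cor:main} gives $96$ curves of genus $7$ for $d=8$, and $36$ curves of genus $9$ for $d=12$. Their description in \cite[Thms 1.4 and 1.5]{BGS} is a consequence of uniqueness.

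\begin{cor}\label{cor:covers}
For $d=8$, every hyperelliptic curve of genus $7$ in $|L|$ is an \'etale double covering of a hyperelliptic curve of genus $4$ on a $(1,4)$ polarised surface. For $d=12$, every hyperelliptic curve of genus $9$ in $|L|$ is an \'etale Klein covering of a hyperelliptic curve of genus $3$ on a $(1,3)$ polarised surface.
\end{cor}

\begin{proof}
Here $r=4$, and $\delta=2$ or $\delta=4$ respectively. After a translation the curve $D$ lies in $\mathcal H$. By Lemma \ref{lem:upper} its type is $R=E[2]$, so $P_R$ is a coset of the Klein group $K=\langle\frac12\lambda_3,\frac12\lambda_4\rangle\subset A[2]$. The set $Z\subset P_R$ has two or four elements, so it is a coset of a subgroup $G\subset K$ of order $\delta$. For $y\in G$, the curves $D$ and $D+y$ have the same multiplicities on $A[2]$, and they coincide by \eqref{eq:unique}.

Thus $D$ is the preimage of the curve $D/G$ under the isogeny $A\to A/G$. The class of $D/G$ is primitive, because its pull-back is, and its square is $2d/\delta=8$ or $6$. So it is a polarisation of type $(1,4)$ or $(1,3)$. The group $G$ acts freely on the normalisation $C$ of $D$ and commutes with $\iota$. Hence $C/G$ is hyperelliptic of genus $1+(g-1)/\delta$, which is $4$ or $3$ respectively.
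\end{proof}

\end{document}
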